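# Combinatorial Prophet Inequalities with Interdependent Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which of three basic combinatorial prophet inequalities survive when values are interdependent. Agents arrive online with independent signals, and each agent's value is a subadditive function of the signals seen so far. Mauras, Mohan and Reiffenhäuser obtained constant approximations in this model for one item and public valuation functions. They left matroids, combinatorial auctions and private valuations open.

We show that every matroid admits a $(3+2\sqrt2)$-approximation. For every matroid, and for combinatorial auctions with XOS agents, we give truthful posted-price mechanisms with constant approximation ratios, even when the valuation functions are private and drawn from known priors. For agents who are subadditive over items, we prove that no constant is possible, even with binary signals, public valuations and no incentive constraints. With $m$ items, the optimal ratio lies between $\Omega(\log\log\log\log m)$ and $O(\log\log m)$. Thus the theorems of Kleinberg–Weinberg and Feldman–Gravin–Lucier extend to interdependent values up to constants, and the theorem of Correa–Cristi does not.

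## 1 Introduction

Suppose that an agency leases mining plots to firms that apply one after another. Each firm has made its own survey, and a promising survey raises what many later firms would pay for many different plots. The agency must answer each application at once. If it leases a plot today, it may learn tomorrow that several later applicants value it far more. Can the agency compete with a prophet who sees all surveys in advance? We study this question when many agents can be served, subject to a combinatorial constraint.

**Online selection.** For independent values, three theorems give a positive answer. Kleinberg and Weinberg [KW12] obtain half of the prophet's welfare under any matroid constraint. Feldman, Gravin and Lucier [FGL15] obtain half in combinatorial auctions with XOS valuations. Correa and Cristi [CC23] obtain a constant fraction for all subadditive valuations. Each proof relies on an agent's valuation being independent of what is still available when she arrives.

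**Interdependence.** In the model of Milgrom and Weber [MW82], each agent holds a signal, and her value may depend on the signals of others. The independence just described then fails. A signal that makes a plot valuable to a late agent can also cause it to be sold early.

**Online selection with interdependence.** Mauras, Mohan and Reiffenhäuser [MMR24] showed that two restrictions are needed in the prophet setting. If values may depend on future signals, or if signals may be arbitrary complements, the ratio is $\Omega(n)$ for $n$ agents and one item. For *myopic* agents with valuations that are *subadditive over signals*, they gave a single-item algorithm with ratio 4 and a truthful mechanism with ratio 8. Both evaluate the valuation functions of future agents, which must therefore be public. Their conclusion asks about private valuations, matroid constraints and combinatorial auctions.

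### 1.1 Our results

We answer these questions in the prophet model. Table 1 lists the ratios.

| Setting | Independent values | Interdependent: algorithm, public valuations | Interdependent: mechanism, private valuations |
|---|---|---|---|
| Any matroid | $2$ [KW12] | $\le 3+2\sqrt2$ (Theorem 1) | $\le 12+8\sqrt2$ (Theorem 2) |
| XOS auction | $2$ [FGL15] | $\le 32$ (Theorem 5) | $\le 128$ (Theorem 6) |
| Subadditive auction | $\le 4$ [KMRS26] | $\Omega(\log\log\log\log m)$ (Theorem 3), $O(\log\log m)$ (Theorem 5) | the same bounds (Theorems 3 and 6) |

*Table 1: Approximation ratios for myopic agents who are subadditive over signals.*

The mechanisms are deterministic and ex-post incentive compatible, and they charge agents on arrival. They need neither single crossing nor separability, and signals may be multi-dimensional. Our guarantees concern welfare, and we make no claims about running time.

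Each setting needs a different argument.

* For matroids, we recompute the Kleinberg–Weinberg prices from the posterior after each signal. Subadditivity bounds all of these posteriors by one random weight vector.
* For auctions, we show that an online linear program captures $1/16$ of the prophet's welfare, even for subadditive agents. The main step is a maximal inequality for martingales observed through random erasures.
* For the impossibility, we construct instances in which a good fractional allocation is evident but cannot be rounded online.

In the secretary model, a general reduction adds interdependence at the cost of a factor 4 [FMMR25]. Theorem 3 shows that the prophet model has no such reduction with any constant loss.

### 1.2 Related Work

**Interdependent values.** The closest work is [MMR24], together with the earlier single-choice bound of Brunel and Krengel [BK79]. We use the idea from [MMR24] of splitting the signals into past and future. Feldman, Mauras, Mohan and Reiffenhäuser [FMMR25] treat combinatorial allocation under random arrival order, where an initial sample reveals a random part of the signals. An adversarial order provides no such sample. Offline, Eden et al. [EFFGK19] introduced the random sampling step that we use for truthfulness. See [EFGMM23] for private valuations and [Fel26] for recent tight single-item bounds.

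**Prophet inequalities.** Our matroid analysis builds on [KW12] and on the revenue and utility accounting of [FGL15, DFKL20]. For independent subadditive agents, Dütting, Kesselheim and Lucier [DKL20] obtained $O(\log\log m)$ by a telescoping argument, which we reuse. The constant 6 of [CC23] has since been attained efficiently, up to $\varepsilon$ [MNP+26], and improved to 4 [KMRS26]. Valuations defined by minimum covers give constant lower bounds in that model [CZ26, KMRS26]. Our lower bound uses covers of item–signal pairs.

**Correlated values.** Other models of dependence include linear correlations [ISW23], pairwise independence [DKP23] and Markov random fields [GGPS25]. In [ISW23] the underlying variables are hidden, and the ratio depends on how sparse the dependence is. Here signals are reported, and every signal may affect every later agent.

## 2 Preliminaries and Model

Agents $1,\dots,n$ arrive in this order, which is arbitrary and known. Agent $i$ has a *type* $(s_i,v_i)$, consisting of a signal and a valuation function. Types are independent across agents and have known distributions with finite support. The two parts of one type may be correlated. Valuations are *public* if every $v_i$ is deterministic, and we call the general case *private*.

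Each signal space contains a null signal $0$. For $X\subseteq[n]$, the profile $\mathbf s_X$ is obtained from $\mathbf s$ by setting the signals outside $X$ to $0$.

On arrival, agent $i$ reveals her type and irrevocably receives an outcome $x_i$ from a finite set containing the empty outcome $\emptyset$. The vector of outcomes must be feasible, and feasibility is preserved when an entry is replaced by $\emptyset$. Her value is $v_i(x_i;\mathbf s)\ge0$, with $v_i(\emptyset;\mathbf s)=0$. Agents are *myopic*: $v_i(x;\mathbf s)$ depends only on $x$ and $s_1,\dots,s_i$. The benchmark is
$$\mathrm{OPT}=\mathbb E\Big[\max_{\mathbf x\text{ feasible}}\sum_i v_i(x_i;\mathbf s)\Big].$$
An algorithm is a *$c$-approximation* if its expected welfare is at least $\mathrm{OPT}/c$.

### 2.1 Subadditive valuation functions

**Definition 1.** A valuation $v$ is *monotone and subadditive over signals* if, for all $x$, $\mathbf s$ and $X\subseteq[n]$,
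$$v(x;\mathbf s_X)\le v(x;\mathbf s)\le v(x;\mathbf s_X)+v(x;\mathbf s_{[n]\setminus X}).$$

We assume this throughout. It implies that a uniformly random subset of the signals retains at least half of the value in expectation.

**Definition 2.** An instance is *decoupled* if $s_i$ and $v_i$ are independent for every $i$.

Instances with public valuations are decoupled. We design all of our algorithms for decoupled instances.

### 2.2 Incentive compatibility

An agent's utility is her value minus her payment. A mechanism is *ex-post incentive compatible* (EPIC) if, for every type profile, reporting truthfully maximizes each agent's utility when the others report truthfully.

A *posted-price mechanism* offers agent $i$ a menu of priced outcomes that depends only on earlier reports and contains $\emptyset$ at price zero. She receives the entry that maximizes her reported valuation, evaluated at the reported signals, minus the price. Such a mechanism is EPIC and individually rational, because a truthful myopic agent gets her best entry from a menu she cannot influence.

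The following reduction combines random sampling [EFFGK19] with the known implementation of an optimal online algorithm by dynamic prices [CC23, Section 7].

**Lemma 1.** *Fix a feasibility constraint and a class of functions of the outcome that contains the zero function. Consider instances in which every $v_i(\cdot\,;\mathbf s)$ lies in this class. If every decoupled instance admits a $c$-approximation, then every instance admits a deterministic posted-price $4c$-approximation.*

*Proof.* Partition the agents into *buyers* and *informers*, and define proxy types $(y_i,f_i)$ as follows. An informer has $y_i=s_i$ and $f_i=0$. A buyer has $y_i=0$ and
$$f_i(x;\mathbf y)=v_i(x;y_1,\dots,y_{i-1},s_i).$$
Each $f_i$ satisfies Definition 1. The proxy instance is decoupled, because one part of each proxy type is constant.

Suppose that the partition is uniformly random. Agent $i$ is a buyer with probability $1/2$. Given this, $f_i(x;\mathbf y)$ has expectation at least $v_i(x;\mathbf s)/2$ over the rest of the partition. Apply this to the prophet's outcomes. It follows that some fixed partition gives a proxy instance with benchmark at least $\mathrm{OPT}/4$. Fix that partition.

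Let $V_t$ be the optimal online continuation value in the proxy instance. Thus $V_n=0$ and
$$V_{t-1}(\mathbf x_{<t};\mathbf y_{<t})=\mathbb E_{(y_t,f_t)}\max_x\big[f_t(x;\mathbf y)+V_t(\mathbf x_{<t},x;\mathbf y_{\le t})\big],$$
where $x$ ranges over the outcomes that preserve feasibility. By assumption, $V_0\ge \mathrm{OPT}/(4c)$.

The mechanism offers informers only $\emptyset$. It offers buyer $t$ each feasible $x$ at the nonnegative price
$$V_t(\mathbf x_{<t},\emptyset;\mathbf y_{\le t})-V_t(\mathbf x_{<t},x;\mathbf y_{\le t}).$$
Since $y_t=0$, this price does not depend on her report. Her outcome maximizes $v_t+V_t$, and $v_t(x;\mathbf s)\ge f_t(x;\mathbf y)$. Hence
$$v_t(x_t;\mathbf s)+V_t(\mathbf x_{\le t};\mathbf y_{\le t})\ge\max_x\big[f_t(x;\mathbf y)+V_t(\mathbf x_{<t},x;\mathbf y_{\le t})\big].$$
This also holds for an informer, for whom $\emptyset$ attains the maximum. Given the earlier types, the right side has expectation $V_{t-1}(\mathbf x_{<t};\mathbf y_{<t})$. Taking expectations and summing over $t$ shows that the welfare is at least $V_0$. ∎

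## 3 The Matroid Model

Here each agent is selected or rejected, and the selected set must be independent in a known matroid with rank function $r$. We write $v_i(\mathbf s)$ for the value of being selected, and $\mathbf v(\mathbf s)$ for the vector of these values.

### 3.1 Algorithm with decoupled types

For an independent set $A$ and weights $w\in\mathbb R_{\ge0}^n$, define
$$R(A;w)=\max\{w(V): V\cap A=\emptyset,\ V\cup A\text{ independent}\}.$$
If $t\notin A$ and $A\cup\{t\}$ is independent, let $\Delta_t(A;w)=R(A;w)-R(A\cup\{t\};w)$. The following facts are essentially from [KW12].

**Lemma 2.** *The quantity $\Delta_t(A;w)$ is nonnegative, and nondecreasing in $A$ and in $w$. If $V\cap A=\emptyset$ and $V\cup A$ is independent, then $\sum_{t\in V}\Delta_t(A;w)\le R(A;w)$.*

*Proof.* Let $L_\theta=\{i:w_i>\theta\}$. The greedy algorithm gives $R(A;w)=\int_0^\infty\big(r(A\cup L_\theta)-|A|\big)\,d\theta$. Therefore
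$$\Delta_t(A;w)=\int_0^\infty\mathbb 1[t\in\mathrm{span}(A\cup L_\theta)]\,d\theta,$$
which proves the first claim. The span of $A\cup L_\theta$ contains at most $r(A\cup L_\theta)-|A|$ elements of $V$, which proves the second. ∎

Prices computed from the prior already fail for one item, since a single signal can lift every later value far above the price [MMR24]. We therefore compute prices from the posterior. Revenue then pays for a fixed fraction of the value that the algorithm blocks.

The difficulty is that each agent now faces a price from a different distribution, while Lemma 2 needs one weight vector. Subadditivity supplies it. At every time, a sample of the values from the posterior is bounded by the values at the true signals plus the values at fresh signals.

> **Algorithm 1: $(3+2\sqrt2)$-approximation for a matroid.**
>
> Set $\alpha=1-1/\sqrt2$ and $A_0=\emptyset$. When agent $t$ arrives:
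>
> * If $A_{t-1}\cup\{t\}$ is dependent, set $p_t=\infty$. Otherwise set
> $$p_t=\alpha\cdot\mathbb E_{\mathbf v'',\mathbf s''}\Big[\Delta_t\big(A_{t-1};\mathbf v''(s_1,\dots,s_t,s''_{t+1},\dots,s''_n)\big)\Big],$$
> where $\mathbf v''$ and $\mathbf s''$ are fresh draws of the valuation functions and signals.
> * If $v_t(\mathbf s)\ge p_t$, select $t$ and set $A_t=A_{t-1}\cup\{t\}$. Otherwise set $A_t=A_{t-1}$.

**Theorem 1.** *For every matroid and every decoupled instance, Algorithm 1 is a $(3+2\sqrt2)$-approximation.*

*Proof.* Let $A=A_n$. The expected welfare is $\mathrm{Rev}+\mathrm{Util}$, where
$$\mathrm{Rev}=\mathbb E\sum_{t\in A}p_t,\qquad \mathrm{Util}=\mathbb E\sum_t\big(v_t(\mathbf s)-p_t\big)^+.$$
Let $\mathbf v'$ be another independent draw of the valuation functions. We evaluate it at the true signals and put $Z=\mathbb E[R(A;\mathbf v'(\mathbf s))]$.

We first compute the revenue. The first $t$ types determine $A_{t-1}$ and $A_t$. Given these types, $\mathbf v'(\mathbf s)$ has the distribution used to define $p_t$. Hence
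$$\mathrm{Rev}=\alpha\,\mathbb E\sum_{t\in A}\Delta_t(A_{t-1};\mathbf v'(\mathbf s))=\alpha(\mathrm{OPT}-Z),\tag{1}$$
because the sum telescopes.

Next we bound the utility. The function $v_t$ is independent of $(\mathbf s,p_t)$, so replacing it by $v'_t$ does not change the expectation of the $t$-th term. Let $V$ attain $R(A;\mathbf v'(\mathbf s))$. Every $t\in V$ has a finite price, and so
$$\mathrm{Util}\ge\mathbb E\sum_{t\in V}\big(v'_t(\mathbf s)-p_t\big)=Z-\mathbb E\sum_{t\in V}p_t.$$
By Definition 1, for every $t$ we have the coordinatewise bound
$$\mathbf v''(s_1,\dots,s_t,s''_{t+1},\dots,s''_n)\le\mathbf v''(\mathbf s)+\mathbf v''(\mathbf s'').$$
Its right side does not depend on $t$. By Lemma 2 and the subadditivity of $R(A;\cdot)$,
$$\begin{aligned}\sum_{t\in V}p_t&\le\alpha\,\mathbb E_{\mathbf v'',\mathbf s''}\sum_{t\in V}\Delta_t\big(A;\mathbf v''(\mathbf s)+\mathbf v''(\mathbf s'')\big)\\&\le\alpha\,\mathbb E_{\mathbf v'',\mathbf s''}\big[R(A;\mathbf v''(\mathbf s))+R(\emptyset;\mathbf v''(\mathbf s''))\big].\end{aligned}$$
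The last expression has expectation $\alpha(Z+\mathrm{OPT})$. Therefore
$$\mathrm{Util}\ge(1-\alpha)Z-\alpha\,\mathrm{OPT}.\tag{2}$$
Since $\mathrm{Util}\ge0$ and $\alpha/(1-\alpha)\le1$, (1) and (2) give
$$\mathrm{Rev}+\mathrm{Util}\ge\mathrm{Rev}+\frac{\alpha}{1-\alpha}\mathrm{Util}\ge\Big(\alpha-\frac{\alpha^2}{1-\alpha}\Big)\mathrm{OPT}=\frac{\mathrm{OPT}}{3+2\sqrt2}.\qquad∎$$

### 3.2 Mechanism with private valuations

Algorithm 1 uses only the distributions of future valuation functions. Combining Theorem 1 with Lemma 1 gives the following.

**Theorem 2.** *For every matroid and every instance with private valuations, there is a deterministic EPIC posted-price mechanism that is a $(12+8\sqrt2)$-approximation.*

The prior on valuations matters here. Section 3.2 of [MMR24] explains why a seller who knows nothing about future valuation functions fails even with one item.

## 4 The Combinatorial Auction Model

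Outcomes are now disjoint bundles of $m$ items. Agents are *subadditive* if each $v_i(\cdot\,;\mathbf s)$ is a monotone subadditive set function. They are *XOS* if each $v_i(\cdot\,;\mathbf s)$ is a maximum of nonnegative additive functions. In both cases Definition 1 remains in force.

### 4.1 Impossibility with subadditive agents

**Theorem 3.** *For every integer $K\ge2$, there is an instance with subadditive agents, public valuations and independent binary signals in which $\mathrm{OPT}\ge(K+1)/4$, while every online algorithm has expected welfare at most $2$. The instance satisfies $\log\log\log\log m=O(K)$.*

Adding worthless items gives the lower bound $\Omega(\log\log\log\log m)$ for all large $m$.

The idea is as follows. To serve an agent well for every subadditive valuation, an algorithm must have a few possible executions whose bundles together cover her desired bundle. To do so for every dependence on the signals, these executions must also share many signals. Before a shared signal arrives, none of them can anticipate the requests that depend on it. Each shared signal therefore drains their joint supply of some items, and eventually nothing remains to drain.

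**The construction.** Set
$$\kappa=4K^2+1,\quad D=2^K(\kappa+1),\quad B_0=10K^2D\,2^D,\quad B_{d+1}=B_d^4,\quad H=(8KDB_D)^2.$$
Take an ordered rooted tree of depth $D$ in which each node at depth $d<D$ has $B_d$ children. There are $n_d=B_0\cdots B_{d-1}\le B_d$ nodes at depth $d$, and $N=n_D$ leaves. Write $u_d(i)$ for the ancestor of leaf $i$ at depth $d$.

* Each internal node $u$ holds $H$ agents $(u,\sigma)$, for $\sigma\in[H]$, who have zero valuations. Their signals are independent bits, each equal to 1 with probability $D/H$. We identify a signal profile with the set $T$ of pairs $(u,\sigma)$ whose signal is 1.
* Each leaf is an agent with signal $0$, whose valuation is chosen below.
* Nodes arrive in depth-first preorder.

Let $\mathcal I$ be the set of pairs $(i,a)$, where $i$ is a leaf and $a=(a_0,\dots,a_{D-1})\in[H]^D$. The set of items is $J=[N]^{\mathcal I}$. For $z\in[N]$, define
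$$X_{i,a,z}=\{j\in J: j_{i,a}=z\},\qquad T_{i,a}=\{(u_d(i),a_d):0\le d<D\}.$$
Since $m=N^{NH^D}$, we have $\log\log m=2^{O(D)}$, and so $\log\log\log\log m=O(K)$.

Let $\Gamma_i$ be the set of pairs $(u,\sigma)$ with $u$ an ancestor of $i$. A *test at leaf $i$* is a function $v(S;T)\in\{0,\dots,K+1\}$ such that:

* it depends only on $S$ and $T\cap\Gamma_i$, and vanishes when $S=\emptyset$;
* it is monotone and subadditive in each of $S$ and $T$;
* $v(X_{i,a,z};T_{i,a})=K+1$ for all $a$ and $z$.

A *policy* is a deterministic rule that gives disjoint bundles $A_i$ to the leaves, where $A_i$ depends only on the signals that arrive before $i$. There are finitely many policies and tests.

**Lemma 3.** *For every distribution over policies, there are a leaf $i$ and a test $v$ at $i$ with $\mathbb E[v(A_i;T)]\le2$.*

*Proof of Theorem 3, given Lemma 3.* By the minimax theorem, there is a distribution $\tau$ over pairs $(i,v)$ such that every policy satisfies $\sum_{i,v}\tau(i,v)\,\mathbb E[v(A_i;T)]\le2$. Give leaf $i$ the public valuation $v_i=\sum_v\tau(i,v)\,v$. It is myopic, and it is monotone and subadditive in both arguments. Every online algorithm has expected welfare at most 2.

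To bound the prophet's welfare, we use Feige's theorem [Fei09]. It states that if valuations are subadditive, and weights $x_{i,S}\ge0$ sum to at most 1 for each agent and for each item, then some allocation has welfare at least $\frac12\sum_{i,S}x_{i,S}v_i(S)$.

Call a leaf $i$ *live* if $T_{i,a}\subseteq T$ for some $a$. This has probability at least $1-De^{-D}\ge1/2$. For each live leaf, choose one such $a$ and put weight $1/N$ on each bundle $X_{i,a,z}$. These bundles partition $J$, so every item has total weight at most 1. The fractional value is $(K+1)\sum_{i\text{ live}}\sum_v\tau(i,v)$, whose expectation is at least $(K+1)/2$. Hence $\mathrm{OPT}\ge(K+1)/4$. ∎

*Proof of Lemma 3.* Suppose that some distribution over policies earns more than 2 on every test. A *run* $\omega$ consists of a policy from this distribution and an independent signal profile. It has probability $\Pr(\omega)>0$, signals $T(\omega)$ and bundles $A_i(\omega)$.

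**Step 1: Covers with shared signals.** A *cover* $e$ consists of a triple $(i,a,z)$ and a set of at most $K$ runs whose rectangles $A_i(\omega)\times T(\omega)$ together contain $X_{i,a,z}\times T_{i,a}$. We write $i_e$, $a_e$ and $X_e$ for its leaf, its word and its bundle $X_{i,a,z}$.

Fix a leaf $i$. We claim that every set $\mathcal A$ of runs with $\Pr(\mathcal A)\ge1-1/K$ contains the runs of a cover at $i$. Let $v(S;T)$ be the least number of runs in $\mathcal A$ whose rectangles together contain $S\times(T\cap\Gamma_i)$. Cap this number at $K+1$, also when no such runs exist. The function $v$ is monotone and subadditive in each argument. If the claim fails, then $v$ is a test, and
$$\mathbb E[v(A_i;T)]\le\Pr(\mathcal A)+(K+1)(1-\Pr(\mathcal A))\le2,$$
a contradiction.

Choose weights $\nu(e)\ge0$ on the covers at $i$, with maximum total, such that the covers containing any run $\omega$ weigh at most $\Pr(\omega)$. Every cover contains a run whose constraint is tight. By the claim, these runs have total probability greater than $1/K$. Each cover has at most $K$ runs, so the total weight is at least $1/K^2$. Do this for every leaf.

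For a cover $e$ and a depth $d$, consider its runs with $(u_d(i_e),a_{e,d})\in T(\omega)$. Their bundles at $i_e$ cover $X_e$. As $d$ varies, there are at most $2^K$ possibilities for this set of runs. So one set $Q_e$ occurs at $\kappa+1$ depths. There are also at most $2^D$ possible sets of depths. We therefore obtain fixed depths $d_0<\dots<d_\kappa$ and a family $\mathcal E$ of covers, of total weight at least $N/(K^22^D)$, with the following properties.

* **(a)** For $e\in\mathcal E$, we have $|Q_e|\le K$ and $X_e\subseteq\bigcup_{\omega\in Q_e}A_{i_e}(\omega)$.
* **(b)** For $e\in\mathcal E$, $\omega\in Q_e$ and $d\in\{d_0,\dots,d_\kappa\}$, we have $(u_d(i_e),a_{e,d})\in T(\omega)$.
* **(c)** For each leaf $i$ and run $\omega$, the covers $e\in\mathcal E$ with $i_e=i$ and $\omega\in Q_e$ weigh at most $\Pr(\omega)$.

Define a measure on $\mathcal E\times J$ by $\mu(e,j)=\nu(e)/(N|J|)$. Its total mass is at least $1/(K^22^D)$.

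**Step 2: Smoothing the supply.** Give $J$ the uniform distribution. For $h:J\to\mathbb R$, let $Uh(j)$ be the expectation of $h$ after each coordinate of $j$ is independently resampled with probability $1/2$. For a run $\omega$, a leaf $i$ and an internal node $u$, put
$$g_i^\omega=U\mathbb 1_{A_i(\omega)},\qquad r_u^\omega=1-\sum_{i\text{ arriving before }u}g_i^\omega.$$
Thus $r_u^\omega$ is the smoothed indicator of the items that remain when $u$ arrives. It takes values in $[0,1]$.

For a given item $j$, say that $\omega$ is *hit* at leaf $i$ if $g_i^\omega(j)\ge1/(2K)$. Since $\sum_ig_i^\omega\le1$, a run is hit at no more than $2K$ leaves. For $j\in X_e$, property (a) gives $\sum_{\omega\in Q_e}g_{i_e}^\omega(j)\ge U\mathbb 1_{X_e}(j)\ge1/2$. Consequently,
$$\text{if }j\in X_e,\text{ then some run in }Q_e\text{ is hit at }i_e.\tag{3}$$

For $u$ at depth $d$, let $\mathcal I_{u,\sigma}$ consist of the coordinates $(i,a)$ with $i$ below $u$ and $a_d=\sigma$. Let $\bar r_{u,\sigma}^\omega$ be the average of $r_u^\omega$ over these coordinates.

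Write the indicator of the remaining items in its Efron–Stein decomposition $\sum_{I\subseteq\mathcal I}h_I$ [OD14, Section 8.3]. The functions $h_I$ are orthogonal, $h_I$ depends only on the coordinates in $I$, and averaging $h_I$ over any one of those coordinates gives zero. In particular, $Uh_I=2^{-|I|}h_I$. The sets $\mathcal I_{u,\sigma}$ are disjoint as $\sigma$ varies, so $I$ meets at most $|I|$ of them. Hence
$$\sum_\sigma\|r_u^\omega-\bar r_{u,\sigma}^\omega\|_2^2\le\sum_I|I|\,4^{-|I|}\|h_I\|_2^2\le1.$$
The function $r_u^\omega$ is independent of the signals at $u$, because policies are online. By Cauchy–Schwarz,
$$\mathbb E_\omega\sum_{\sigma:(u,\sigma)\in T(\omega)}\|r_u^\omega-\bar r_{u,\sigma}^\omega\|_1\le\frac DH\cdot\sqrt H=\frac D{\sqrt H}.\tag{4}$$

For $0\le k\le\kappa$ and $e\in\mathcal E$, take $u=u_{d_k}(i_e)$ and $\sigma=a_{e,d_k}$. Define the joint supply of the cover and its averaged version by
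$$\phi_k(e,j)=\sum_{\omega\in Q_e}r_u^\omega(j),\qquad\bar\phi_k(e,j)=\sum_{\omega\in Q_e}\bar r_{u,\sigma}^\omega(j).$$
Applying (b), (c) and (4) to each leaf gives $\int|\phi_k-\bar\phi_k|\,d\mu\le D/\sqrt H$. By Markov's inequality,
$$\mu\Big\{|\phi_k-\bar\phi_k|>\frac1{8K}\Big\}\le\frac{8KD}{\sqrt H}=\frac1{B_D}.\tag{5}$$

**Step 3: The supply runs out.** We prove by induction that, for $0\le k\le\kappa$,
$$\mu\Big\{\phi_k\le K-\frac k{4K}\Big\}\ge\frac{4D}{B_{d_k}}.\tag{6}$$
At $k=\kappa$ this contradicts $\phi_\kappa\ge0$, which proves the lemma. At $k=0$ it holds because $\phi_0\le K$ and $1/(K^22^D)\ge4D/B_0$.

Assume (6) for some $k<\kappa$. Write $d=d_k$ and $B=B_d$, and let $M=N/(n_dB)$ be the number of leaves below a node of depth $d+1$. Call a pair $(e,j)$ *low* if
$$\bar\phi_k(e,j)\le K-\frac k{4K}+\frac1{8K}.$$
By (5) and (6), the low pairs have measure at least $3D/B$.

Partition $\mathcal E$ into groups according to $(u,\sigma)=(u_d(i_e),a_{e,d})$. Let $b(e)\in[B]$ be the position of the child of $u$ above $i_e$. For a fixed group and item $j$, let $W(\omega,b)$ be the total weight of the covers $e'$ in the group such that $(e',j)$ is low, $\omega\in Q_{e'}$ and $b(e')>b$. Call a low pair $(e,j)$ *early* if
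$$W(\omega,b(e))\ge M\Pr(\omega)\quad\text{for all }\omega\in Q_e.$$

*Many low pairs are early.* Fix a group, an item and a run $\omega$. Let $b$ be the least position with $W(\omega,b)<M\Pr(\omega)$, which exists since $W(\omega,B)=0$. A low pair that fails to be early because of $\omega$ has $b(e)\ge b$. Those with $b(e)=b$ weigh at most $M\Pr(\omega)$ by (c), and the others weigh less than $M\Pr(\omega)$.

By (b), only runs with $(u,\sigma)\in T(\omega)$ occur in the group, and they have total probability at most $D/H$. There are $n_dH$ groups. So the low pairs that are not early have measure at most $n_dD\cdot2M/N=2D/B$. The early pairs therefore have measure at least $D/B$.

Whether $(e,j)$ is early depends on $j$ only through the functions $\bar r_{u,\sigma}^\omega$ of its group. These do not depend on the coordinate $(i_e,a_e)\in\mathcal I_{u,\sigma}$, which alone decides whether $j\in X_e$. Therefore
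$$\mu\{(e,j)\text{ early and }j\in X_e\}\ge\frac D{BN}.\tag{7}$$

*Early pairs drain later ones.* Call a low pair $(e',j)$ in group $(u,\sigma)$ *drained* if some run in $Q_{e'}$ is hit at a leaf below a child of $u$ with position less than $b(e')$.

Again fix a group and an item $j$. Let $\mathcal H$ be the set of runs $\omega$ that are hit below some child $b$ of $u$ with $W(\omega,b)\ge M\Pr(\omega)$. By (3), for every early pair with $j\in X_e$, the set $Q_e$ has a run of $\mathcal H$ that is hit at $i_e$. Each run is hit at most $2K$ times, so by (c) these pairs weigh at most $2K\Pr(\mathcal H)$.

On the other hand, each $\omega\in\mathcal H$ belongs to $Q_{e'}$ for drained pairs of weight at least $M\Pr(\omega)$. Since $|Q_{e'}|\le K$, the drained pairs weigh at least $M\Pr(\mathcal H)/K$. Summing over groups and items, and using (7), $n_d\le B$ and $B\ge10K^2$, we get
$$\mu\{\text{drained}\}\ge\frac M{2K^2}\cdot\frac D{BN}=\frac D{2K^2n_dB^2}\ge\frac{5D}{B^4}.$$

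For a drained pair $(e',j)$, the hit occurs after $u$ arrives and before $u_{d_{k+1}}(i_{e'})$ arrives. Hence $\phi_{k+1}\le\phi_k-1/(2K)$ at this pair. Unless the pair lies in the exceptional set of (5),
$$\phi_{k+1}(e',j)\le K-\frac k{4K}+\frac2{8K}-\frac1{2K}=K-\frac{k+1}{4K}.$$
The exceptional set has measure at most $1/B_D\le D/B^4$, and $B^4\le B_{d_{k+1}}$. This proves (6) for $k+1$. ∎

### 4.2 A fractional prophet inequality

We next show that the obstacle in Theorem 3 lies in rounding. For a decoupled instance and $q\in(0,1]$, consider the following online linear program. Its variables $x_{i,S}\ge0$ are functions of $(s_1,\dots,s_i,v_i)$. Write
$$\ell_{ij}(\mathbf s)=\mathbb E_{v_i}\sum_{S\ni j}x_{i,S}$$
for the load that agent $i$ places on item $j$. Define
$$L(q)=\max\ \mathbb E\sum_{i,S}x_{i,S}\,v_i(S;\mathbf s)\quad\text{subject to}\quad\sum_Sx_{i,S}\le1,\quad\sum_i\ell_{ij}(\mathbf s)\le q.$$
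The constraints are imposed for every agent, item and realization.

**Theorem 4.** *Every decoupled instance with subadditive agents satisfies $\mathrm{OPT}\le16\,L(1)$.*

The dual program gives each item a price that evolves as a martingale. To bound the prophet, we would like to charge each item its largest price over time. However, the expected maximum of a nonnegative martingale can exceed its mean by an arbitrary factor. The next lemma removes this factor by erasing half of the signals and averaging square roots.

**Lemma 4.** *Let $s_1,\dots,s_n$ be independent, let $\lambda(\mathbf s)\ge0$, and put $\lambda_t=\mathbb E[\lambda\mid s_1,\dots,s_t]$. Let $P\subseteq[n]$ be uniformly random and independent of $\mathbf s$. Let $\mathcal G_t$ be generated by $P\cap[t]$ and the signals in $P\cap[t]$, and put $G_t=\mathbb E[\sqrt{\lambda_t}\mid\mathcal G_t]$. Then*
$$\mathbb E\Big[\max_{0\le t\le n}G_t^2\Big]\le8\,\mathbb E[\lambda].$$

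*Proof.* Define
$$b_t=\mathbb E[\sqrt{\lambda_t}\mid\mathcal G_{t-1},s_t],\qquad a_t=\mathbb E[b_t\mid\mathcal G_{t-1}],\qquad\eta_t=\mathrm{Var}(b_t\mid\mathcal G_{t-1}).$$
Then $G_t=b_t$ if $t\in P$, and $G_t=a_t$ otherwise.

Condition on $\mathcal G_{t-1}$. The signal $s_t$ is still independent of the earlier signals, so Minkowski's inequality gives
$$\big(\mathbb E_{s_t}b_t^2\big)^{1/2}\le\mathbb E\big[(\mathbb E_{s_t}\lambda_t)^{1/2}\,\big|\,\mathcal G_{t-1}\big]=G_{t-1}.$$
That is, $a_t^2+\eta_t\le G_{t-1}^2$. Since $t\in P$ with probability $1/2$, the martingale difference $\delta_t=G_t-a_t$ has conditional variance $\eta_t/2$. It follows that
$$\mathbb E[G_t^2\mid\mathcal G_{t-1}]=a_t^2+\frac{\eta_t}2\le G_{t-1}^2-\mathbb E[\delta_t^2\mid\mathcal G_{t-1}].$$
Summing over $t$ gives $\sum_t\mathbb E[\delta_t^2]\le G_0^2=\mathbb E[\lambda]$.

The martingale $M_t=G_0+\delta_1+\dots+\delta_t$ thus has $\mathbb E[M_n^2]\le2\,\mathbb E[\lambda]$. Since $a_t\le G_{t-1}$, induction gives $0\le G_t\le M_t$. Doob's inequality $\mathbb E[\max_tM_t^2]\le4\,\mathbb E[M_n^2]$ finishes the proof. ∎

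*Proof of Theorem 4.* By linear programming duality, there are nonnegative functions $\pi_i(\mathbf s,v_i)$ and $\lambda_j(\mathbf s)$ with $\mathbb E\sum_i\pi_i+\mathbb E\sum_j\lambda_j=L(1)$ such that, on all realizations,
$$v_i(S;\mathbf s)\le\pi_i(\mathbf s,v_i)+\sum_{j\in S}\lambda_{j,i}(\mathbf s),\qquad\text{where }\lambda_{j,i}=\mathbb E[\lambda_j\mid s_1,\dots,s_i].\tag{8}$$

Draw $P$ as in Lemma 4. Let $\mathbf s'$ and $\mathbf s''$ agree with $\mathbf s$ on $P$ and be drawn afresh, independently, outside $P$. As in the mirroring arguments of [FFGL13, CC23], we split a bundle by comparing two price vectors. Let $S'$ contain the items of $S$ with $\lambda_{j,i}(\mathbf s')\le\lambda_{j,i}(\mathbf s'')$, and let $S''=S\setminus S'$. By subadditivity over items, monotonicity over signals and (8),
$$\begin{aligned}v_i(S;\mathbf s_P)&\le v_i(S';\mathbf s')+v_i(S'';\mathbf s'')\\&\le\pi_i(\mathbf s',v_i)+\pi_i(\mathbf s'',v_i)+\sum_{j\in S}\sqrt{\lambda_{j,i}(\mathbf s')\,\lambda_{j,i}(\mathbf s'')}.\end{aligned}$$
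Here we bounded the smaller of two prices by their geometric mean.

Let $G_{j,t}$ be the process of Lemma 4 for $\lambda_j$. Averaging over the fresh signals gives, for every $S$,
$$v_i(S;\mathbf s_P)\le2\,\mathbb E[\pi_i(\mathbf s',v_i)\mid P,\mathbf s,v_i]+\sum_{j\in S}G_{j,i}^2.$$
Sum this inequality over the prophet's bundles, which are disjoint and do not depend on $P$. By Definition 1, the left side has expectation at least $\mathrm{OPT}/2$. The pair $(\mathbf s',v_i)$ has the same distribution as $(\mathbf s,v_i)$. Hence Lemma 4 gives
$$\frac{\mathrm{OPT}}2\le2\,\mathbb E\sum_i\pi_i+\sum_j\mathbb E\max_tG_{j,t}^2\le2\,\mathbb E\sum_i\pi_i+8\,\mathbb E\sum_j\lambda_j\le8L(1).\qquad∎$$

### 4.3 Algorithms and mechanisms with XOS or subadditive agents

It remains to round the linear program online. For XOS agents we use the standard contention resolution rule for each item [Ala14]. For subadditive agents we use the telescoping argument of [DKL20].

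> **Algorithm 2: Rounding the online linear program.**
>
> Fix $q$ and a solution $x$ attaining $L(q)$. When agent $i$ arrives, draw a request $S_i$ that equals $S$ with probability $x_{i,S}$ and is empty with any remaining probability.
>
> * For XOS agents, use $q=1$. Give agent $i$ each unallocated item $j\in S_i$ with probability $1/\big(2-\sum_{k<i}\ell_{kj}(\mathbf s)\big)$.
> * For subadditive agents, give agent $i$ the bundle $S_i\setminus Y_i$, where $Y_i=S_1\cup\dots\cup S_{i-1}$.

**Theorem 5.** *On decoupled instances, Algorithm 2 is a $32$-approximation for XOS agents. For subadditive agents and a suitable $q$, it is a $32(h+2)$-approximation, where $h=\lceil\log_2\log_2(2m)\rceil$.*

*Proof.* Given $\mathbf s$, the pairs $(v_i,S_i)$ are independent across agents, and $j\in S_i$ with probability $\ell_{ij}(\mathbf s)$.

Consider XOS agents and condition on $\mathbf s$. By induction on $i$, item $j$ is unallocated when $i$ arrives with probability $1-\frac12\sum_{k<i}\ell_{kj}(\mathbf s)$, independently of $(v_i,S_i)$. So agent $i$ receives each requested item with probability exactly $1/2$. Use an additive function that lies below $v_i(\cdot\,;\mathbf s)$ and agrees with it at $S_i$. This shows that the welfare is at least $L(1)/2\ge\mathrm{OPT}/32$.

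For subadditive agents, let $\mathrm{ALG}(q)$ be the expected welfare. The conditional distribution of $S_i\cap Y_i$ given $(\mathbf s,v_i)$ depends only on $(s_1,\dots,s_i,v_i)$. These distributions put total load at most $\sum_i\ell_{ij}(\mathbf s)\,q\le q^2$ on item $j$, so they are feasible for $L(q^2)$. Subadditivity over items gives
$$\mathrm{ALG}(q)\ge\mathbb E\sum_i\big[v_i(S_i;\mathbf s)-v_i(S_i\cap Y_i;\mathbf s)\big]\ge L(q)-L(q^2).$$
Let $q_k=2^{-2^k}$, so that $q_h\le1/(2m)$. When $q=q_h$, the set $Y_i$ is empty with probability at least $1/2$ given $(\mathbf s,v_i,S_i)$. Hence $\mathrm{ALG}(q_h)\ge L(q_h)/2$. By Theorem 4, and by halving a solution for $L(1)$,
$$\frac{\mathrm{OPT}}{32}\le L(q_0)=\sum_{k<h}\big(L(q_k)-L(q_{k+1})\big)+L(q_h)\le(h+2)\max_{k\le h}\mathrm{ALG}(q_k).\qquad∎$$

Lemma 1 turns both algorithms into mechanisms that post prices on bundles.

**Theorem 6.** *With private valuations, there is a deterministic EPIC posted-price mechanism with ratio $128$ for XOS agents, and one with ratio $O(\log\log m)$ for subadditive agents.*

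## 5 Conclusion

For myopic agents who are subadditive over signals, interdependence costs only a constant factor under any matroid constraint and in XOS auctions. This remains true with incentive constraints and private valuation functions. In subadditive auctions the cost is unbounded, although the online linear program stays within a constant factor of the prophet.

Several questions remain. We do not know where the optimal ratio for subadditive auctions lies between $\log\log\log\log m$ and $\log\log m$. Our hard valuations need not be submodular over signals, and that stronger assumption might restore a constant. We also leave open the best constant for matroids and the case of matroid intersections.
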